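# A global Poincaré lemma for sigma models of AKSZ type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the local BRST cohomology of the AKSZ-type model attached to an arbitrary $Q$-bundle over $T[1]X$. Nothing is assumed about the topology of the base or the target. The fields may satisfy any open condition of finite order, such as invertibility of a vielbein. The answer is a long exact sequence involving the real cohomology of the space of admissible jets and the hypercohomology of the $Q$-complex over the admissible jets of solutions. We also treat lower form degrees, functional multivectors and Wess–Zumino terms, and determine exactly when the Barnich–Grigoriev isomorphism holds globally.

## 1. Introduction

An AKSZ-type sigma model is built from an $n$-manifold $X$ and a $Q$-manifold $M$ [1]. Its local BRST cohomology $H^g(s,\mathcal F)$ is the cohomology of the BRST differential $s$ on local functionals, in ghost number $g$.

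### Previous results

Barnich and Grigoriev [4] proved that $H^g(s,\mathcal F)\cong H^{g+n}(M,Q)$, after removal of field-independent terms, when $X$ and $M$ are coordinate neighbourhoods. They proved the analogue for functional multivectors. They left the global problem open, citing the determinant condition in gravity as an example of the topology to be taken into account.

The most general global computation known to me is that of Bonavolontà and Kotov [7]:
$$H^g(s,\mathcal F)\cong\big(H(X)\otimes H(M,Q)\big)^{g+n},$$
again without field-independent terms. Here $X$ is any connected manifold. However, the bundle is a product, $M$ is a graded vector space with $Q$ vanishing at the origin, and the functionals are polynomial.

Three other lines of work are relevant.

- For a BRST differential on an affine bundle, Giachetta, Mangiarotti and Sardanashvily [8] express $H(s,\mathcal F)$ through the kernel and cokernel of $H(X)\to H(s+d_H)$.
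- Barnich, Brandt and Henneaux [3] treat the determinant condition in Einstein–Yang–Mills theory on a contractible base.
- The parent formulation of Barnich–Grigoriev [5] and Grigoriev–Kotov [9] relates a $Q$-bundle to its super-jet bundle by contractible pairs.

### What is new

Theorem 1 solves the global problem for any base, any finite-dimensional target, any $Q$-bundle and any open condition of finite order. It covers every form degree and functional multivectors. The field $Q$ need not be locally a product and need not vanish anywhere. Two effects appear that are absent from [4, 7]:

- Target topology corrects the local formula, but only in negative ghost number.
- An open condition can change the answer in nonnegative ghost number too, and it does so only through its intersection with the field equations.

Theorem 2 treats multivalued Lagrangians, a direction proposed in [7]. Theorem 3 treats polynomial functionals with possibly infinite-dimensional targets, and recovers the formula of [7]. Corollary 7.1 gives a necessary and sufficient condition for the isomorphism of [4] to hold globally.

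The proofs use contractible pairs as in [4, 5, 9], the global variational bicomplex of Takens and Anderson [13, 2], and descent with topological terms as in [3, 8]. I prove the versions needed here.

## 2. Setting and main theorem

Manifolds are Hausdorff and second countable, and $\dim X=n\ge1$. Parity is degree modulo 2, and brackets of derivations are graded commutators.

A homogeneous function on a $\mathbb Z$-graded manifold is locally a formal power series in the coordinates of nonzero degree, with coefficients smooth in those of degree zero. Functions form a sheaf on the *body*, obtained by setting the former coordinates to zero. Partitions of unity exist, and a function of degree zero is invertible wherever its restriction to the body is nonzero [14].

### The model

Let $E\to T[1]X$ be a bundle of finite-dimensional graded manifolds, and let $B$ be the body of $E$. Let $Q$ be a vector field of degree one on $E$ with $Q^2=0$, projecting to the de Rham differential. In a chart,
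$$Q=\theta^\mu\frac{\partial}{\partial x^\mu}+Q^A(x,\theta,\Psi)\frac{\partial}{\partial\Psi^A}.$$
A sigma model is the product case $E=T[1]X\times M$.

To include multivectors, fix also a graded vector bundle $V\to E$ of finite rank, possibly zero, with a lift of $Q$ to a fibrewise linear homological vector field. Call its fibre coordinates $\Pi$ *momenta*, and write $\Phi$ for any of the $\Psi,\Pi$. All functions are polynomial in the momenta and their derivatives, and $m$ denotes the degree in these variables. Momenta are never counted among the coordinates of a body.

Let $\mathcal O$ be the sheaf on $B$ of functions of $x,\theta,\Phi$. The ideal $\mathcal I$ generated by the $\theta^\mu$ is $Q$-stable. For $0\le p\le n$, define the complex of sheaves
$$\mathcal O_{m,p}=\text{the part of momentum degree }m\text{ of }(\mathcal O/\mathcal I^{p+1},Q).$$
Thus $\mathcal O_{0,n}$ is the sheaf of functions on $E$.

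### Jets and open conditions

Expand $\Phi=\sum_I\theta^I\phi_I$ in component fields, of ghost number $|\Phi|-|I|$. Give the jet coordinate $\phi_{I,\alpha}=\partial^\alpha\phi_I$ the *order* $|I|+|\alpha|$. Changes of chart do not raise the order. Hence $x$ and the coordinates of order at most $l$ define a graded manifold $J_l$, with body $B_l$. We have $B_0=B$, and each $B_{l+1}\to B_l$ is an affine bundle.

An *open condition* is an arbitrary open set $U\subset B_r$, for some $r\ge0$. Unrestricted fields correspond to $r=0$, $U=B$. Let $U_l$ be the preimage of $U$ in $B_l$.

Let $A=\bigoplus_{p=0}^nA^p$ be the algebra of local forms. These are forms in $\theta^\mu=dx^\mu$ whose coefficients are functions on $J_l$ over $U_l$, for some finite $l$. Write $D_\mu$ for the total derivatives and $d_H=\theta^\mu D_\mu$. The BRST differential is the evolutionary vector field $s$ defined by
$$s\Phi=Q\Phi-d_H\Phi .$$
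Put $\tilde s=s+d_H$. Substitution of the expansions of $\Phi$ embeds $\mathcal O$ in local forms, and $\tilde s$ restricts to $Q$ on it. Degree in $\mathcal O$ corresponds to total degree, that is, ghost number plus form degree.

Let $H_m^{g,p}(s|d_H)$ be the $s$-cohomology of $A^p/d_HA^{p-1}$ in ghost number $g$ and momentum degree $m$. Then $H^g(s,\mathcal F)=H_0^{g,n}(s|d_H)$. We keep field-independent terms.

Let $\Sigma\subset U$ be the common zero set of the functions $su$, where $u$ runs over the coordinates of $J_r$ of ghost number $-1$ and momentum degree zero. These functions are the field equations and their derivatives, up to order $r$. Let $\rho:\Sigma\to B$ be the projection, and define the hypercohomology groups
$$\mathbb H^k_{m,p}=\mathbb H^k(\Sigma,\rho^{-1}\mathcal O_{m,p}).$$
Finally, put $H^k_{<p}(U)=H^k(U;\mathbb R)$ for $k<p$, and $H^k_{<p}(U)=0$ for $k\ge p$.

**Theorem 1.** *Let $0\le p\le n$.*

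*(a) There is a long exact sequence*
$$\cdots\to H^k_{<p}(U)\xrightarrow{\ \chi\ }\mathbb H^k_{0,p}\to H_0^{k-p,p}(s|d_H)\to H^{k+1}_{<p}(U)\to\cdots .$$
*The map $\chi$ is restriction to $\Sigma$, followed by the map induced by the inclusion of constants $\mathbb R\to\rho^{-1}\mathcal O_{0,p}$.*

*(b) For $m\ge1$ and every $g$, $\;H_m^{g,p}(s|d_H)\cong\mathbb H^{g+p}_{m,p}$.*

*(c) For unrestricted fields, $\mathbb H_{m,p}$ is the $Q$-cohomology of the global sections of $\mathcal O_{m,p}$. The map to $H(s|d_H)$ is transgression, which sends $f$ to the $p$-form part of $f(x,\theta,\Phi)$. The map $\chi$ is induced by the substitution $dz\mapsto Qz$ in differential forms on $E$ of internal degree zero.*

Write $\mathbb H^k=\mathbb H^k_{0,n}$, and let $\chi_k:H^k(U;\mathbb R)\to\mathbb H^k$ be defined as in (a), for every $k$. For local functionals the theorem says:
$$
\begin{aligned}
&H^g(s,\mathcal F)\cong\mathbb H^{g+n} &&(g\ge0),\\
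&H^{-1}(s,\mathcal F)\cong\operatorname{coker}\chi_{n-1},\\
&0\to\operatorname{coker}\chi_{g+n}\to H^g(s,\mathcal F)\to\ker\chi_{g+n+1}\to0 &&(g\le-2).
\end{aligned}\tag{1}
$$
For unrestricted fields, $\mathbb H^k=H^k(E,Q)$.

Our complexes of sheaves may be unbounded. We use them only on closed subsets of finite-dimensional manifolds, which have finite cohomological dimension. On such a space any complex of soft sheaves computes its own hypercohomology. The reason is that the cocycle sheaves $Z^k$ of an acyclic soft complex satisfy $H^1(Z^k)\cong H^{1+j}(Z^{k-j})=0$ for large $j$. In particular, a quasi-isomorphism of soft complexes induces one on global sections.

## 3. The total differential

In a chart, let $\Delta_\mu=\partial/\partial\theta^\mu$ at fixed component fields. Then
$$[\tilde s,\Delta_\mu]=D_\mu,\qquad[\tilde s,D_\mu]=0.\tag{2}$$
Let $\mathcal P=\mathbb R[D]\otimes\Lambda[\Delta]$, and let $\mathcal P_l$ be spanned by the monomials of length $l$.

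The function $D^\alpha\Delta^I\Phi$ equals $\pm\phi_{I,\alpha}$ plus terms $\pm\theta^{I'\setminus I}\phi_{I',\alpha}$ with $I'\supsetneq I$. This transformation is triangular, so $x,\theta$ and the $P\Phi$, for monomials $P\in\mathcal P$, are also coordinates. The derivation $\tilde s^2$ commutes with $D,\Delta$ and kills $x,\theta,\Phi$, so it vanishes.

Let $\mathcal A_l$ be the sheaf on $B_l$ of functions of $x,\theta$ and the $P\Phi$ with $P$ of length at most $l$. It is independent of the chart, because a change of base coordinates has the form
$$D'_\mu=a_\mu^\nu(x)D_\nu+b_\mu^\nu(x,\theta)\Delta_\nu,\qquad\Delta'_\mu=a_\mu^\nu(x)\Delta_\nu.\tag{3}$$
By (2), $\tilde s$ preserves $\mathcal A_l$. Sections of $\mathcal A_l$ have order at most $l+n$, and local forms of order at most $l$ lie in $\mathcal A_{l+n}$. Therefore
$$\mathcal A_0=\mathcal O,\qquad A=\varinjlim_l\Gamma(U_l,\mathcal A_l).$$

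**Lemma 3.1.** *Over a chart of $E$, and for $l\ge1$, coordinates for $\mathcal A_{l-1}$ extend to coordinates for $\mathcal A_l$ by pairs $(w,v)$ with $\tilde sw=v$. The pairs are homogeneous in total degree and momentum degree. The new body coordinates range over a whole Euclidean space.*

*Proof.* Let $\kappa$ and $\sigma$ be the odd derivations of $\mathcal P$ given by
$$\kappa\Delta_\mu=D_\mu,\quad\kappa D_\mu=0,\qquad\sigma D_\mu=\Delta_\mu,\quad\sigma\Delta_\mu=0.$$
On $\mathcal P_l$ we have $[\kappa,\sigma]=l$. So $(\mathcal P_l,\kappa)$ is acyclic and has a homogeneous basis of the form $\{P_i,\kappa P_i\}$.

Put $w_i^a=P_i\Phi^a$ and $v_i^a=\tilde sw_i^a$. By (2) and the chain rule,
$$v_i^a=(\kappa P_i)\Phi^a+(-1)^{|P_i|}P_i(Q\Phi^a),\qquad P_i(Q\Phi^a)-w_i^b\,\frac{\partial(Q\Phi^a)}{\partial\Phi^b}\in\mathcal A_{l-1}.$$
Thus $v_i^a$ is the coordinate $(\kappa P_i)\Phi^a$ translated by a function of the $w$'s and the lower coordinates. Such a translation is invertible on whole fibres. ∎

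**Lemma 3.2.** *Suppose coordinates split as $(u,w,v)$, where $\tilde sw=v$, each $\tilde su$ depends only on the $u$'s, and the $u$'s include $\theta$. Suppose the body is the product of an open set in the $u$ variables and an open set in the $(w,v)$ variables that is star-shaped about zero. Then the inclusion of functions of $u$ is a quasi-isomorphism. This holds in each momentum degree, and also modulo $\mathcal I^{p+1}$.*

*Proof.* We have $[\tilde s,w\partial_v]=w\partial_w+v\partial_v$, with summation over the pairs. Hence
$$kf=\int_0^1w\,(\partial_vf)(u,tw,tv)\,dt$$
satisfies $(\tilde sk+k\tilde s)f=f-f|_{w=v=0}$. The integral is taken coefficientwise in the formal variables. The operator $k$ preserves momentum degree and the powers of $\mathcal I$. ∎

**Proposition 3.3.** *In momentum degree $m$, the cohomology of $(A/A^{>p},\tilde s)$ is $\mathbb H_{m,p}$.*

*Proof.* Let $\mathcal T_l$ be the part of momentum degree $m$ of $\mathcal A_l/\mathcal I^{p+1}\mathcal A_l$, restricted to $U_l$. It is a complex of soft sheaves.

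*Step 1: reduction to order $r$.* Let $l\ge r$, and let $\pi:U_l\to U$ be the projection. Over any open subset of $U$ lying over a chart of $E$, apply Lemma 3.2 to the pairs introduced at levels $r+1,\dots,l$. It shows that $\mathcal T_r\to\pi_*\mathcal T_l$ is a quasi-isomorphism. Both complexes are soft, since partitions of unity in $\mathcal A_r$ act on their terms. Taking global sections and the direct limit, the required cohomology is $\mathbb H(U,\mathcal T_r)$.

*Step 2: points outside $\Sigma$.* At $\theta=0$, the coordinates $P\Phi$ become the $\pm\phi_{I,\alpha}$, and $\tilde s$ becomes $s$. So near $b\notin\Sigma$ there is a coordinate $u$ of $\mathcal A_r$, of degree $-1$ and momentum degree zero, such that $f=\tilde su$ is invertible. Since $\tilde sf=0$, we have $\tilde s(u/f)=1$. Multiplication by $u/f$ contracts the stalk of $\mathcal T_r$ at $b$. As $\Sigma$ is closed in $U$, it follows that
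$$\mathbb H(U,\mathcal T_r)\cong\mathbb H(\Sigma,\mathcal T_r|_\Sigma).$$

*Step 3: points of $\Sigma$.* Near $b\in\Sigma$, use the coordinates $(x,\theta,\Phi,w,v)$ given by Lemma 3.1 at levels $1,\dots,r$. By the definition of $\Sigma$ and the chain rule, $\tilde su$ vanishes at $b$ for every function $u$ of degree $-1$ and momentum degree zero. In particular every body coordinate $v=\tilde sw$ vanishes at $b$. Subtract constants from the body coordinates $w$ so that they vanish at $b$ too. This preserves $\tilde sw=v$.

Lemma 3.2 now applies on a basis of product neighbourhoods of $b$. Hence $\rho^{-1}\mathcal O_{m,p}\to\mathcal T_r|_\Sigma$ is a quasi-isomorphism on every stalk. ∎

## 4. The horizontal differential

Let $\Omega$ be the direct limit of the de Rham complexes of $J_l$ over $U_l$. The contact forms $\delta\phi_{I,\alpha}=d\phi_{I,\alpha}-d_H\phi_{I,\alpha}$ give the usual decompositions $\Omega=\bigoplus\Omega^{a,q}$ and $d=d_H+d_V$, where $a$ is the horizontal degree and $q$ the contact degree. With $\mathcal C=\bigoplus_{q\ge1}\Omega^{\bullet,q}$, horizontal projection gives an exact sequence
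$$0\to(\mathcal C,d)\to(\Omega,d)\xrightarrow{\ h\ }(A,d_H)\to0.\tag{4}$$

**Lemma 4.1.** *For $q\ge1$, the complex $(\Omega^{\bullet,q},d_H)$ is exact in horizontal degrees below $n$.*

*Proof.* Let $F_j$ consist of the forms in which the $q$ contact factors carry at most $j$ space-time derivatives in total. This filtration is independent of the chart, and $F_{-1}=0$. The map
$$F_j/F_{j-1}\to F_{j+1}/F_j$$
induced by $d_H$ is linear over local functions. In a chart it is $\theta^\mu\xi_\mu$, where $\xi_\mu$ is the total derivative acting on the contact factors only.

Products of $q$ contact forms span the graded symmetric power $S^q(T\otimes\mathbb R[\xi])$, where $T$ is spanned by the $\delta\phi_I$. As an $\mathbb R[\xi]$-module, this is a direct summand of
$$T^{\otimes q}\otimes\mathbb R[\xi^{(1)},\dots,\xi^{(q)}],\qquad\xi_\mu=\sum_i\xi_\mu^{(i)}.$$
The latter module is free because $q\ge1$. The Koszul differential $\theta^\mu\xi_\mu$ is therefore exact below degree $n$, with a homotopy that has constant coefficients in the chart.

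Let $\omega\in F_j$ be $d_H$-closed, of horizontal degree below $n$. Multiply its class in $F_j/F_{j-1}$ by a partition of unity on $J_0$ subordinate to charts. Each piece is still closed. Apply the homotopy in each chart, lift and sum. This gives $\eta\in F_{j-1}$ with $\omega-d_H\eta\in F_{j-1}$.

The homotopies do not change the coefficient functions, and contact factors in $F_j$ have order at most $j+n$. So $\eta$ has globally finite order. Descending induction on $j$ finishes the proof. ∎

**Proposition 4.2.** *The cohomology of $(\Omega,d)$ is $H(U;\mathbb R)$, concentrated in ghost number and momentum degree zero. Moreover $H^k(\mathcal C,d)=0$ for $k\le n$, and $h$ is an isomorphism on cohomology in form degrees $k<n$.*

*Proof.* Ghost number and momentum degree are generated by global Euler vector fields. By Cartan's formula, the cohomology vanishes when either is nonzero. When both are zero, the radial homotopy shows that forms on $J_l$ are a soft resolution of $\mathbb R$ on $U_l$. Since $U_l\to U$ is a tower of affine bundles, the first claim follows.

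Let $\omega\in\mathcal C$ be closed, of form degree $k\le n$. Its component of lowest contact degree is $d_H$-closed and has horizontal degree below $n$. By Lemma 4.1 it can be removed by subtracting $d$ of a contact form. After finitely many steps nothing remains. This proves the second claim, and the third follows from (4). ∎

## 5. Proof of Theorem 1

The double complexes below are graded by form degree and ghost number, and only finitely many form degrees occur. A *row* is the part of fixed ghost number. If all rows are acyclic, so is the total complex, since each total degree has finitely many summands.

**Lemma 5.1.** *Let $K$ be such a double complex, whose rows of nonzero ghost number are acyclic. Let $f$ be a chain map into its total complex, with values in ghost numbers $\ge0$. If the ghost number zero component of $f$ is a quasi-isomorphism to the row $K_0$, then $f$ is a quasi-isomorphism.*

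*Proof.* The cokernel of the inclusion $K_{\ge0}\to K$ and the kernel of the projection $K_{\ge0}\to K_0$ have acyclic rows. Both maps are therefore quasi-isomorphisms. ∎

Put $K=A^{<p}\oplus d_HA^{p-1}$. There is an exact sequence of total complexes
$$0\to K\to A/A^{>p}\to(A^p/d_HA^{p-1})[-p]\to0,\tag{5}$$
in which the last differential is $s$. Proposition 3.3 computes the cohomology of the middle term.

The $d_H$-cohomology of $K$ equals that of $A$ in form degrees below $p$, and vanishes otherwise. By Proposition 4.2 it is $H_{<p}(U)$, concentrated in ghost number and momentum degree zero. For $m\ge1$ the complex $K$ is thus acyclic, which proves (b).

Now let $m=0$. Define an algebra map $\chi:\Omega\to A$ to be the identity on local functions, with
$$\chi(df)=\tilde sf.$$
Then $\chi d=\tilde s\chi$. Since $\chi(\theta^\mu)=\theta^\mu$ and $\chi(\delta\phi)=s\phi$, the form $\chi(\omega)$ equals $h(\omega)$ plus terms of lower form degree and higher ghost number.

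Let $\Omega_0$ be the row of ghost number zero. Write $\tau_{\le j}$ for the truncation that keeps all forms of degree below $j$ and the closed forms of degree $j$. Then $\chi$ maps $\tau_{\le p-1}\Omega_0$ into $K_{\ge0}$, and its ghost number zero component is $h$. By Proposition 4.2 and Lemma 5.1, it induces an isomorphism
$$H^k_{<p}(U)\cong H^k(K,\tilde s).$$
The cohomology sequence of (5) is therefore the sequence in (a), with first map induced by $\chi$.

It remains to identify this map. In the notation of Proposition 3.3, $\chi$ gives a morphism of complexes of sheaves on $U$, from forms of ghost number zero on $J_r$ to $\pi_*\mathcal T_{r+n}$. Its source is a soft resolution of $\mathbb R$, and it is the identity on constants. So on hypercohomology it is the map induced by the inclusion of constants. The three steps of Proposition 3.3 preserve constants, and Step 2 is restriction to $\Sigma$. This proves (a).

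For $r=0$ and $U=B$, Step 1 says that $\Gamma(B,\mathcal O_{m,p})\to A/A^{>p}$ is a quasi-isomorphism in momentum degree $m$. Its composite with the last map of (5) is transgression. Forms of internal degree zero on $E$ are a soft resolution of $\mathbb R$ on $B$, and $dz\mapsto Qz$ is a chain map that preserves constants. It therefore induces $\chi$. This proves (c). ∎

## 6. Two extensions

### Wess–Zumino terms

Take $m=0$ and define
$$\mathcal F^\sharp=\ker\big(d_V:\Omega^{n,1}/d_H\Omega^{n-1,1}\to\Omega^{n,2}/d_H\Omega^{n-1,2}\big).$$
Its elements are the source forms satisfying the Helmholtz conditions. They are the variations of Lagrangians that need only exist locally. The differential $s$ acts on them by Lie derivative.

**Theorem 2.** *There is a long exact sequence*
$$\cdots\to H^k_{<n+2}(U)\xrightarrow{\ \chi\ }\mathbb H^k\to H^{k-n}(s,\mathcal F^\sharp)\to H^{k+1}_{<n+2}(U)\to\cdots .$$
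*In particular, a class in $H^{n+1}(U;\mathbb R)$ is the Wess–Zumino class of a BRST cocycle of ghost number zero if and only if $\chi_{n+1}$ kills it.*

*Proof.* Let $L$ be the odd derivation of $\Omega$ that extends $s$ and anticommutes with $d$. It squares to zero, preserves the bidegree, and satisfies $hL=sh$. Since $A$ has no forms of degree above $n$, (4) gives an exact sequence
$$0\to\tau_{\le n+1}\mathcal C\to\tau_{\le n+1}\Omega\to A\to0$$
with total differentials $d+L$, $d+L$ and $\tilde s$.

Filter $\mathcal C$ by contact degree. By Lemma 4.1, the $d_H$-cohomology lies in horizontal degree $n$, so taking the $(n,1)$ component identifies $H^{n+1}(\mathcal C,d)$ with $\mathcal F^\sharp$. The lower groups vanish. Hence $\tau_{\le n+1}\mathcal C\to\mathcal F^\sharp[-n-1]$ is a quasi-isomorphism on rows, and so on total complexes.

Let $e$ be the algebra automorphism of $\Omega$ that fixes functions and sends $df$ to $df+sf$. This is the twist underlying the Kotov–Strobl characteristic map [11]; see also [6]. On generators one checks that
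$$ed=(d+L)e,\qquad he=\chi.$$
By Proposition 4.2 and Lemma 5.1, $e:\tau_{\le n+1}\Omega_0\to\tau_{\le n+1}\Omega$ is a quasi-isomorphism. The cohomology sequence and Proposition 3.3 give the result. ∎

### Polynomial functionals and infinite-dimensional targets

Let $Y\to X$ be a fibre bundle. Let $(W_i)$ be any family of graded vector bundles of finite rank on $Y$, each assigned momentum degree 0 or 1. Put
$$O=\Omega(X)\otimes_{C^\infty(X)}\operatorname{Sym}_{C^\infty(Y)}\Big(\bigoplus_i\Gamma(W_i)\Big).$$
Let $Q$ be a homological vector field that preserves this algebra and its momentum degree, and extends $d_X$.

Local forms are now smooth in the order-zero coordinates coming from $Y$ and polynomial in all other coordinates. The *weight* of a monomial is the sum of the orders of its factors. Each local form is required to involve finitely many $W_i$, with bounded degree in them and bounded weight.

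**Theorem 3.** *In this setting the exact sequences and isomorphisms of Theorems 1(a), 1(b) and 2 hold, with $U$ replaced by $Y$ and $\mathbb H_{m,p}$ by the momentum degree $m$ part of $H(O/\mathcal I^{p+1},Q)$. The map $\chi$ is induced by $df\mapsto\tilde sf$.*

*Proof.* We first replace Proposition 3.3. Use the coordinates $P\Phi$, and filter $A$ by the total length of the $P$'s in a monomial. By (3) this filtration is independent of the chart. It is exhaustive, it is preserved by $\tilde s$, and its lowest term is $O$.

On the associated graded algebra, $D_\mu$ and $\Delta_\mu$ induce derivations raising the length by one. In a chart, define an odd derivation $\sigma$ of this algebra by $\sigma O=0$ and $\sigma(P\Phi)=(\sigma P)\Phi$. It is characterised by
$$\sigma O=0,\qquad[\sigma,D_\mu]=\Delta_\mu,\qquad[\sigma,\Delta_\mu]=0.$$
These conditions are invariant under (3), so $\sigma$ is globally defined. By partitions of unity on $Y$, passing to the associated graded commutes with taking global sections.

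By (2), the derivation $[\tilde s,\sigma]$ kills $O$, and its commutators with $D_\mu,\Delta_\mu$ are $D_\mu,\Delta_\mu$. It therefore equals the length. So every graded piece of positive length is contractible, also modulo $\mathcal I^{p+1}$. Hence $O/\mathcal I^{p+1}\to A/A^{>p}$ is a quasi-isomorphism.

The homotopies in Lemma 4.1 preserve the present class of forms. For Proposition 4.2, give $d\phi$ the same weight and degree in the $W_i$ as $\phi$. Then $\Omega$ is a directed union of subcomplexes with finitely many $W_i$, bounded degree and bounded weight. By the radial homotopy, each is the complex of global sections of a soft resolution of $\mathbb R$ on $Y$. So Proposition 4.2 holds with $Y$ in place of $U$.

The derivations of the exact sequences and of 1(b) used only these facts. ∎

Take $Y=X$ and a product bundle with $Q$ vanishing at the origin. Removing field-independent terms then gives the formula of [7].

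## 7. Consequences

We return to the setting of Section 2.

### When the local isomorphism survives

Let $E=T[1]X\times M$, with unrestricted fields. If $X$ has a finite good cover, the Poincaré homotopy in $(x,\theta)$ and Mayer–Vietoris give $H(E,Q)=H(X)\otimes H(M,Q)$.

Suppose $Q$ vanishes at a point $z$ of the body $M_0$ of $M$. Following [4], let $\hat{\mathcal F}$ be built from the local forms vanishing at the constant field $z$. Let $\hat O$ consist of the functions on $E$ vanishing on $T[1]X\times\{z\}$.

**Corollary 7.1.** *Transgression $H^{g+n}(\hat O,Q)\to H^g(s,\hat{\mathcal F})$ is bijective for $g\ge0$ and surjective for $g=-1$. It is bijective for all $g$ if and only if the reduced cohomology $\tilde H^k(M_0;\mathbb R)$ vanishes for all $k<n$.*

*Proof.* Evaluation at the constant field commutes with $s$ and $d_H$. It splits (5) into a field-independent part and a reduced part. The reduced part of $K$ has cohomology
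$$H^k(X\times M_0,\,X\times\{z\})=\bigoplus_iH^i\big(X;\tilde H^{k-i}(M_0)\big)$$
for $k<n$, and zero for $k\ge n$. This gives the first claim. By exactness, transgression is bijective in all degrees precisely when all these groups vanish, which is the stated condition. ∎

### Multivectors and deformations

Let $X$ be oriented, and take $V=T^*_{\mathrm{vert}}[n]E$ with the cotangent lift of $Q$. The invariant pairing $\int\delta\Psi^A\,\Pi_A$ identifies the components of $\Pi$ with the momenta conjugate to the component fields.

By [4, §§2.2, 4.3], the resulting $s$ is the BRST differential on symmetric functional multivectors, and transgression preserves brackets. These are computations in a chart in which only $\Psi$ and $\Pi$ are varied. They are unaffected by explicit dependence on $x,\theta$. The shift $n+1$ gives skew-symmetric multivectors.

Thus Theorem 1(b) computes the BRST cohomology of functional $m$-vectors for all $m\ge1$. For unrestricted fields, transgression on these spaces is a quasi-isomorphism with no topological hypothesis.

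**Corollary 7.2.** *Let $X$ be oriented and the fields unrestricted. Consider deformations over local Artin $\mathbb R$-algebras with residue field $\mathbb R$, up to gauge equivalence.*

*(i) Deformations of $s$ as an evolutionary homological vector field correspond bijectively to deformations of $Q$ by vertical vector fields on $E$.*

*(ii) Let $E=T[1]X\times M$, where $M$ has a $Q$-invariant symplectic form of degree $n-1$. Then local deformations of the master action correspond bijectively to solutions of $Qf+\frac12\{f,f\}=0$ in functions of degree $n$ on $E$, with coefficients in the maximal ideal.*

*Proof.* A morphism of differential graded Lie algebras that is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces an isomorphism of deformation functors [12]. For (i), apply this to transgression with $m=1$. For (ii), apply it to $C^\infty(E)[n-1]\to\mathcal F[-1]$. The three degrees correspond to $g=-1,0,1$, where (1) gives the required properties. ∎

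### Examples

**1. A class coming from the target's topology.** Let $X=\mathbb R^3$ and $M=S^2$, with zero differential. Then $H(E,Q)=C^\infty(S^2)$ is concentrated in degree zero. Nevertheless (1) gives $H^{-2}(s,\mathcal F)=H^2(S^2)=\mathbb R$. So the formula of [4, 7] fails for this target.

**2. The Poisson sigma model.** Let $X$ be a closed connected oriented surface and $(N,\pi)$ a connected Poisson manifold. Let $\pi^\sharp_k:H^k(N)\to H^k_\pi(N)$ be the anchor map to Poisson cohomology. Then
$$H^g(s,\mathcal F)=\bigoplus_iH^i(X)\otimes H_\pi^{g+2-i}(N)\qquad(g\ge0),$$
$$H^{-1}(s,\mathcal F)\cong\operatorname{coker}\pi_1^\sharp\oplus\big(H^1(X)\otimes(H^0_\pi(N)/\mathbb R)\big),$$
$$H^{-2}(s,\mathcal F)\cong(H^0_\pi(N)/\mathbb R)\oplus\ker\pi_1^\sharp .$$
By Theorem 2, a class in $H^3(N)$ gives a first-order Wess–Zumino deformation exactly when $\pi^\sharp_3$ kills it. This is the linearisation of the twisted Poisson condition of [10].

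**3. Connections on a nontrivial bundle.** Let $\hat X\to X$ be a principal bundle with compact connected group $G$, and let $E=(T\hat X/G)[1]$. Functions on $E$ are invariant forms on $\hat X$. Hence (1) holds with $\mathbb H^k=H^k(\hat X)$ and with $\chi$ the pullback from $X$.

**4. Gravity with an invertible dreibein.** Let $M=\mathfrak g[1]$, and let $U\subset B_1=\operatorname{Hom}(TX,\mathfrak g)$ be any open set. No coordinate of order at most one has ghost number $-1$, so $\Sigma=U$. The complex $\mathcal O_{0,n}$ is quasi-isomorphic to the constant complex $\Lambda\mathfrak g^*$, and $\chi(a)=a\otimes1$. Therefore
$$H^g(s,\mathcal F)\cong\bigoplus_{\substack{i+j=g+n\\ j>0\ \text{or}\ i\ge n}}H^i(U)\otimes H^j(\mathfrak g).$$
For $X=\mathbb R^3$, $\mathfrak g=\mathfrak{so}(2,2)$ and a dreibein of positive determinant, $U\simeq SO(3)$. The dimensions in ghost numbers $0,3,6$ are $3,3,1$. Without the determinant condition they are $2,1,0$.

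**5. The field equations cannot be omitted.** Let $X=\mathbb R$ and $M=T[1]\mathbb R^2\times\mathbb R$, with body coordinates $(y,z)$, the de Rham differential on the first factor, and $Qz=0$. Let $U$ be the condition $(\dot y,\dot z)\ne0$. Then $U\simeq S^2$, so both $H^1(U)$ and $H^1(E,Q)$ vanish.

On $\Sigma$ we have $\dot z=0$, and $\Sigma\cong\{(x,y,z,\dot y):\dot y\ne0\}$. The complex $\rho^{-1}\mathcal O_{0,1}$ is quasi-isomorphic to the sheaf of functions depending locally only on $z$. Resolving this sheaf by forms along the level sets of $z$ gives
$$H^0(s,\mathcal F)=\mathbb H^1\cong C^\infty(\mathbb R).$$
These classes are the turning number of the curve $y$, multiplied by an arbitrary function of $z$. Thus $\Sigma$ cannot be replaced by $U$ in Theorem 1.
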